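\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\title[Kepler's third law and topological constraints]{Kepler's third law, Morse index and topological constraints in the $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Kepler's third law to the $N$-body problem, for all $N$, all masses and all dimensions. The total angle swept by the relative positions of a periodic solution of period $T$ and energy $h$ is bounded above and below by constant multiples of $T|h|^{3/2}$. We also show that $T|h|^{3/2}$ is bounded by a multiple of one plus the Morse index. In the plane, period and index therefore grow at least linearly with the length of the braid, and only finitely many homotopy classes contain a collision-free minimizer, or a collision-free critical point of any given index. This gives a negative answer to a question of Montgomery on mountain passes. The results hold for every homogeneous weak force, and for the spatial problems with polyhedral symmetry.
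\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec: intro}

A path of $N$ bodies can go through a collision and still have finite Newtonian action. For minimizers with fixed ends this is harmless, by Marchal's lemma \cite{Mar,FeTe}. When the topology of the path is prescribed the difficulty is real, because a minimizing sequence can leave its homotopy class through a collision. Soave and Terracini \cite{SoTe}, building on \cite{TeVe}, gave local criteria which exclude this for one singular line in space, or one centre in the plane. Arguments of this kind and level estimates have produced collision-free minimizers in many particular classes, see \cite{Chen,FuGrNe,Yu17}.

How many classes can be reached in this way? For strong forces almost all of them can \cite{Mo98}, and in the $N$-centre problem infinitely many can \cite{Ca,Yu16}. For the Newtonian $N$-body problem the evidence has been negative. Collision minimizers appear in the theorems of Gordon \cite{Go} and Venturelli \cite{Ve}, and Montgomery \cite{Mo02} suggested that they are ubiquitous for three bodies. Moeckel and Montgomery \cite{MoMo} realized all reduced classes for three nearly equal masses, but by dynamical methods. More recently Montgomery \cite[Question 4]{Mo26} asked whether a mountain pass scheme can realize every braid type.

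A second line of evidence is numerical. Dmitra\v{s}inovi\'c and \v{S}uvakov \cite{DmSu} observed that, for many periodic three-body orbits, the scale invariant period $T|h|^{3/2}$ is roughly proportional to the length of the word describing the orbit; see also \cite{LiLi}. We know of no rigorous general inequality in this direction. The obstacle is that an orbit can perform its braiding arbitrarily close to collisions, where turning takes almost no time and almost no action.

Here we prove such inequalities in full generality, and deduce that the variational approach reaches only finitely many classes.

\subsection{Setting}

Let $X$ be a Euclidean space, and let $(\pi_\ell)_{\ell\in\cL}$ be a finite family of nonzero linear maps from $X$ to Euclidean spaces, with $\bigcap_\ell\ker\pi_\ell=\{0\}$. For $\alpha\in(0,2)$ we consider
\begin{equation}\label{motion}
\ddot x=\nabla U(x),\qquad U(x)=\sum_{\ell\in\cL}|\pi_\ell x|^{-\alpha}.
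\end{equation}
By a \emph{solution} we always mean a collision-free one, that is, one with values in $\widehat X=\{U<\infty\}$. Its energy is $h=\frac12|\dot x|^2-U(x)$, and its action on an interval $J$ is $\cA(x;J)=\int_J(\frac12|\dot x|^2+U(x))\,dt$.

The $N$-body problem in $\R^d$ is the case where $X$ is the space of centred configurations with the mass metric and $\pi_{ij}q=(m_im_j)^{-1/\alpha}(q_i-q_j)$. The restriction of \eqref{motion} to the subspace fixed by a group of symmetries is again of this form. This includes the hip-hop problem of \cite{TeVe}, and the Platonic problems of \cite{FuGrNe}, in which $X=\R^3$ and the singular set is a union of lines. We set
\[
p=\frac{2+\alpha}{2\alpha},
\]
so that $p=3/2$ for Newton's law $\alpha=1$.

\begin{definition}
The \emph{total rotation} of a path $x:J\to\widehat X$ is
\[
\Theta(x;J)=\sum_{\ell\in\cL}\int_J|\dot u_\ell|\,dt,\qquad u_\ell=\frac{\pi_\ell x}{|\pi_\ell x|}.
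\]
\end{definition}

For $N$ bodies in the plane, $\Theta$ is the sum of the total variations of the angles $\arg(q_i-q_j)$. Thus $\Theta/\pi$ is the number of crossings of the braid traced by the bodies, averaged over all directions of projection.

\begin{definition}
The \emph{index} $\ind(x;J)$ of a solution on a compact interval $J$ is the Morse index of the second variation
\[
Q(\delta)=\int_J\big(|\dot\delta|^2+D^2U(x)[\delta,\delta]\big)\,dt,\qquad\delta\in H^1_0(J,X).
\]
\end{definition}

\subsection{Main results}

In the statements below, the constants depend only on $U$. For the $N$-body problem they depend only on the masses, on $d$ and on $\alpha$.

\begin{theorem}\label{thm: main 1}
There exists $C>0$ such that every bounded solution $x:\R\to\widehat X$ has $h<0$ and satisfies, for every compact interval $J$,
\[
C^{-1}|J|\,|h|^p-1\le\Theta(x;J)\le C\big(|J|\,|h|^p+1\big).
\]
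In particular, if $x$ is $T$-periodic, then
\begin{equation}\label{kepler}
C^{-1}\,T|h|^p\le\Theta(x;[0,T])\le C\,T|h|^p .
\end{equation}
For the $N$-body problem, \eqref{kepler} also holds for solutions which are $T$-periodic up to a rotation.
\end{theorem}

For two bodies $\Theta=2\pi$ on each revolution, and Kepler's third law says that the ratio of $\Theta$ to $T|h|^{3/2}$ is constant. Note that no lower bound on the mutual distances is assumed.

The second result concerns arbitrary solutions. We write $h_\pm=\max\{\pm h,0\}$.

\begin{theorem}\label{thm: main 2}
There exists $C>0$ such that every solution on a compact interval $J$ satisfies
\[
|J|\,h_-^p\le C\big(1+\ind(x;J)\big),\qquad
\Theta(x;J)\le C\big(1+\ind(x;J)+|J|\,h_+^p\big).
\]
\end{theorem}

To state the topological consequence, assume that $\widehat X$ is connected. Its fundamental group is finitely generated (see Lemma \ref{lem: words}), and we fix a finite set of generators. For $N$ bodies in the plane this group is the pure braid group.

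\begin{definition}
The \emph{length} $|w|$ of a free homotopy class $w$ of loops in $\widehat X$ is the least length of a word representing it.
\end{definition}

\begin{corollary}\label{cor: main}
There exist $C_1,C_2>0$ such that every $T$-periodic solution in the class $w$ satisfies
\[
1+|w|\le C_1\,T|h|^p\le C_2\big(1+\ind(x;[0,T])\big).
\]
\end{corollary}

\begin{remark}
$i$) Linear growth is optimal. For the $k$-fold cover of a planar relative equilibrium, all three quantities in the corollary have order $k$.

$ii$) The range of $\alpha$ is optimal, since for $\alpha\ge2$ there are collision-free minimizers in infinitely many classes \cite{Mo98}.

$iii$) The upper bound in Theorem \ref{thm: main 1} needs boundedness. At fixed energy, an escaping body can leave behind an arbitrarily tight binary.

$iv$) The constants come from compactness arguments and are not explicit. We obtain only one half of the empirical law of \cite{DmSu}: the two-sided estimate holds for $\Theta$, which unlike $|w|$ does not allow cancellations. We do not know whether the term $|J|h_+^p$ in Theorem \ref{thm: main 2} is needed.
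\end{remark}

The Morse index has been used before to count collisions of generalized solutions \cite{Ta}, and it is known to be infinite at certain collisions \cite{BaSe,HuPoWu}. Those results concern colliding solutions, whereas Theorem \ref{thm: main 2} bounds the topology of collision-free ones. It is closer in spirit to the uniform bound on the number of collisions of hard balls \cite{BuFeKo}.

\subsection{Strategy of the proofs}

The starting point is that all bounded solutions satisfy one and the same H\"older estimate,
\[
|x(t)-x(s)|\le K|t-s|^{2/(2+\alpha)}.
\]
If this failed, a blow-up would give a motion without gravity, in which the bodies interact only when they meet. The size of such a motion is a convex function of time, and this is incompatible with sublinear growth. Convexity at the level of clusters is a classical theme, see \cite{MaSa,Gr}.

The H\"older estimate gives a scale invariant bound for the action on short intervals, like the one which holds for minimizers by comparison \cite{Ma}. We then show, by induction on the number of terms of $U$, that such a bound controls the rotation. The delicate case is a passage near total collision, which runs through arbitrarily many scales. In McGehee's variables \cite{McG}, Sundman's monotonicity shows that only a bounded number of scales can contain a close approach of a subsystem. On the remaining ones we use the \L ojasiewicz inequality, with a Lyapunov function of Haraux and Jendoubi \cite{HaJe}. The same inequality underlies the work on infinite spin at collisions, see \cite{MoMo25} and, for the general result, \cite{WaYu}. We need a form which is uniform over near-collision arcs.

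For Theorem \ref{thm: main 2} we combine a dilation of a subsystem with a change of its time. This gives a negative direction for $Q$ whenever the subsystem stays bound for long enough. It takes the place of boundedness in the blow-up argument.

We first give two applications.

\section{Applications}\label{sec: appl}

We begin by deducing Corollary \ref{cor: main} from the two theorems.

\begin{lemma}\label{lem: words}
The fundamental group of $\widehat X$ is finitely generated, and a loop with total rotation $\Theta$ lies in a class of length at most $C(1+\Theta)$.
\end{lemma}

\begin{proof}
Cover the unit sphere in the target of each $\pi_\ell$ by finitely many open caps smaller than a hemisphere. Choose $\eta>0$ such that every curve of length at most $\eta$ on one of these spheres lies in a cap. For each choice of one cap per index $\ell$, the set of $x$ such that every $u_\ell$ lies in the chosen cap is open and convex. These finitely many sets cover $\widehat X$.

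Pick a point in each of them which is nonempty, and in each nonempty intersection of two of them. Join the latter points to the corresponding former ones by segments. This gives a finite graph. A loop splits into at most $1+\Theta/\eta$ arcs, each contained in one set of the cover. By convexity it is homotopic to a loop in the graph with at most $2(1+\Theta/\eta)$ edges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: main}]
For a periodic solution we have
\[
0=\int_0^T\langle\ddot x,x(0)\rangle\,dt=-\alpha\sum_\ell|\pi_\ell x(0)|\int_0^T\frac{\langle u_\ell(t),u_\ell(0)\rangle}{|\pi_\ell x(t)|^{1+\alpha}}\,dt .
\]
Hence some $u_\ell$ turns by at least $\pi/2$, and $\Theta\ge1$. By Lemma \ref{lem: words} and \eqref{kepler}, $1+|w|\le C\Theta\le C_1T|h|^p$. The second inequality is contained in Theorem \ref{thm: main 2}.
\end{proof}

\subsection{Minimization under topological constraints}

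Besides the action, we consider the Maupertuis functional
\[
\mathcal M_h(x)=\frac12\int|\dot x|^2\,dt\int\big(U(x)+h\big)\,dt .
\]

\begin{theorem}\label{thm: minimizers}
For every $k\ge0$ there is a finite set $\mathcal W_k$ of free homotopy classes with the following property. Every collision-free loop which is a critical point of index at most $k$, either of the action or of $\mathcal M_h$ at a positive level, belongs to a class in $\mathcal W_k$. The set $\mathcal W_k$ does not depend on the period or on $h$.

In particular, if $w\notin\mathcal W_0$, every minimizer of the action in the weak $H^1$ closure of $w$ has a collision.
\end{theorem}

\begin{proof}
Such a loop is a periodic solution, after a linear change of time in the case of $\mathcal M_h$. Its index as a critical point is at least $\ind(x;[0,T])$, see the appendix. So $|w|\le C_2(1+k)$, and only finitely many classes satisfy this. Finally, weak $H^1$ convergence implies uniform convergence. Hence a collision-free loop in the closure of $w$ is an interior point of $w$, and if it is a minimizer it has index zero.
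\end{proof}

\begin{remark}
Symmetries acting on time do not change the picture. Suppose that a finite symmetry group divides the period into $m$ fundamental intervals, and work in the subspace fixed by the elements which act trivially on time. A collision-free equivariant local minimizer has index zero on each of these intervals, so its class has length at most $Cm$. This applies to the Platonic problems, for every $\alpha\in(0,2)$.
\end{remark}

\subsection{Mountain passes}

Fix $h=-1$. The Jacobi length of a loop in the Hill region $\{U\ge1\}$ is $L(x)=\int\sqrt{2(U(x)-1)}\,|\dot x|\,dt$. It vanishes on the Hill boundary $\{U=1\}$, and it tends to zero when a loop is shrunk to the origin.

Following \cite{Mo26}, consider the continuous families of loops $(x_\lambda)_{\lambda\in[0,1]}$ such that $x_0\equiv0$, $x_1$ lies on the Hill boundary, and for $0<\lambda<1$ the loop $x_\lambda$ lies in $\{1<U<\infty\}$ and belongs to $w$. Let $c(w)$ be the infimum of $\sup_\lambda L(x_\lambda)$ over these families. The question in \cite{Mo26} is whether, for every braid type, this min-max procedure yields a collision-free periodic solution.

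\begin{theorem}\label{thm: mountain}
The levels $c(w)$ are bounded independently of $w$. For all but finitely many classes $w$, there is no periodic solution of energy $-1$ in $w$ with Jacobi length $c(w)$.
\end{theorem}

\begin{proof}
The Hill boundary is a deformation retract of $\widehat X$, and the fundamental group is finitely generated. So there is $R$ such that every class has a smooth representative $\sigma:\R/\Z\to\{U=1\}$ with $|\sigma|\le R$.

Put $g(\varrho)=\sqrt{2(\varrho^{-\alpha}-1)}$. This function is integrable on $(0,1)$, and $\varrho g(\varrho)$ tends to zero at both ends. For a function $\varrho:\R/\Z\to(0,1)$,
\[
L(\varrho\sigma)\le R\int g(\varrho)|\varrho'|\,d\theta+\int\varrho\,g(\varrho)|\sigma'|\,d\theta .
\]
Take $\varrho(\theta)=F\big((a+\cos2\pi\theta)/\eps\big)$, where $F(s)=(1+e^{-s})^{-1}$. As $a$ runs from $-\infty$ to $+\infty$, we obtain an admissible family. The first term is at most $2R\int_0^1g$, because $\varrho$ has two intervals of monotonicity. The second tends to zero with $\eps$, uniformly in $a$, because so does the measure of $\{\theta:|a+\cos2\pi\theta|\le\sqrt\eps\}$. Hence $c(w)\le2R\int_0^1g$.

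A $T$-periodic solution satisfies $\int_0^T|\dot x|^2=\alpha\int_0^TU$. If its energy is $-1$, its Jacobi length is therefore $2\alpha T/(2-\alpha)$. By Corollary \ref{cor: main}, a bound on $T$ leaves only finitely many classes.
\end{proof}

\section{Proof of Theorem \ref{thm: main 1}}

\subsection{Scaling and subsystems}\label{sub: basic}

We set
\[
\beta=\frac2{2+\alpha},\qquad\gamma=2\beta-1>0,\qquad\kappa=1-\frac\alpha2>0,
\qquad [x]_J=\sup_{s\ne t\in J}\frac{|x(t)-x(s)|}{|t-s|^\beta}.
\]
To \emph{rescale} an interval $[a,a+\lambda]$ to $[0,1]$ means to replace $x$ with $\lambda^{-\beta}x(a+\lambda t)$. This preserves equation \eqref{motion}, the total rotation, the index and the seminorm $[x]$. It multiplies the energy by $\lambda^{1/p}$, the action by $\lambda^{-\gamma}$, and an external force by $\lambda^{2-\beta}$.

For $A\subset\cL$, let $X_A$ be the orthogonal complement of $\bigcap_{\ell\in A}\ker\pi_\ell$, and let $P_A$ be the orthogonal projection onto it. On $X_A$, the function $\max_{\ell\in A}|\pi_\ell z|$ is a norm. We write
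\[
z=P_Ax,\qquad\xi=x-z,\qquad U(x)=U_A(z)+W(x),
\]
where $U_A$ collects the terms with $\ell\in A$. Since $\nabla U_A\in X_A$, a solution satisfies
\begin{equation}\label{sub eq}
\ddot z=\nabla U_A(z)+f,
\end{equation}
with $f=P_A\nabla W(x)$, and $\ddot\xi=(1-P_A)\nabla W(x)$. The energy of the subsystem is
\begin{equation}\label{sub energy}
h_A:=\tfrac12|\dot z|^2-U_A(z)=h-\tfrac12|\dot\xi|^2+W(x).
\end{equation}
For any solution of \eqref{sub eq} we have $\dot h_A=\langle f,\dot z\rangle$, and $I=|z|^2$ obeys the Lagrange--Jacobi identity
\begin{equation}\label{LJ}
\tfrac12\ddot I=\kappa|\dot z|^2+\alpha h_A+\langle f,z\rangle=(2-\alpha)U_A(z)+2h_A+\langle f,z\rangle .
\end{equation}
On $[0,1]$, we multiply \eqref{LJ} by a cut-off function and integrate by parts twice. This gives
\begin{equation}\label{caccioppoli}
\int_{1/4}^{3/4}|\dot z|^2\,dt\le C\sup_{[0,1]}\big(|z|^2+|h_A|+|f||z|\big).
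\end{equation}

\begin{lemma}\label{lem: splitting}
Let $x$ be a solution on $[0,1]$ with $[x]_{[0,1]}\le K$. There is $A\subset\cL$ such that $|z|$, $|\dot\xi|$, $W(x)$, $|\nabla W(x)|$, $\|D^2W(x)\|$ and $|h_A-h|$ are bounded on $[0,1]$ by a constant depending only on $K$.
\end{lemma}

\begin{proof}
Take $A=\{\ell:|\pi_\ell x(0)|\le1+K\|\pi_\ell\|\}$. Then $z$ is bounded, and $|\pi_\ell x|\ge1$ on $[0,1]$ for $\ell\notin A$. Hence $W$, its first two derivatives and $\ddot\xi$ are bounded. Since $|\xi(1)-\xi(0)|\le K$, so is $\dot\xi$. The last bound follows from \eqref{sub energy}.
\end{proof}

\begin{lemma}\label{lem: action}
Let $x$ be a solution on $J$ with $[x]_J\le K$ and $|h|\,|J|^{1/p}\le K$. Then $\cA(x;J')\le C(K)|J'|^\gamma$ for every interval $J'\subset J$.
\end{lemma}

\begin{proof}
Rescale a subinterval of $J$ to $[0,1]$, so that $|h|\le K$. By Lemma \ref{lem: splitting} and \eqref{caccioppoli}, the integral of $|\dot x|^2$ over $[1/4,3/4]$ is bounded. So is that of $U=\frac12|\dot x|^2-h$. Scaling back, $\cA(x;J'')\le C|J''|^\gamma$ whenever $J''$ is the middle half of a subinterval of $J$.

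The interior of $J'$ is a union of intervals of this kind, two of length $2^{-n}|J'|$ for each $n\ge2$. Since $\gamma>0$, the resulting series converges.
\end{proof}

\subsection{The blow-up argument}\label{sub: blow}

\begin{lemma}\label{lem: blow-up}
Let $x_n$ be solutions on intervals $J_n$, where either $J_n=J=[0,1]$, or $J_n=[-n,n]$ and $J=\R$. Assume that
\[
D_n:=|x_n(1)-x_n(0)|\to\infty,\qquad[x_n]_{J_n}\le2D_n .
\]
Along a subsequence, there are $A\subset\cL$ and $y:J\to X$ with $[y]_J\le2$ such that, locally uniformly,
\[
\frac{x_n-x_n(0)}{D_n}\to y-y(0),\qquad\frac{P_Ax_n}{D_n}\to P_Ay,\qquad\frac{|\pi_\ell x_n|}{D_n}\to\infty\quad(\ell\notin A).
\]
Let $B(t)=\{\ell\in A:\pi_\ell y(t)=0\}$. Then $(1-P_{B(t_0)})y$ is affine near each $t_0\in J$. Moreover, $|y|$ is convex and not constant.
\end{lemma}

\begin{proof}
Along a subsequence, each $|\pi_\ell x_n(0)|/D_n$ is either bounded or divergent. Let $A$ be the set of indices of the first kind. Then $P_Ax_n(0)/D_n$ is bounded, and we may assume that it converges to a point, which we take as $y(0)$. The Ascoli--Arzel\`a theorem gives $y$, and $|y(1)-y(0)|=1$.

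Fix $t_0$, and put $B=B(t_0)$ and $y_B=(1-P_B)y$. Near $t_0$ we have $|\pi_\ell x_n|\ge cD_n$ for every $\ell\notin B$. Thus $(1-P_B)\ddot x_n\to0$ there, and $y_B$ is affine near $t_0$.

Now $|y|\ge|y_B|$, with equality at $t_0$. So the continuous function $|y|$ is touched from below, near every point, by a convex function. This implies that it is convex.

Suppose that $|y|$ is constant. Then at each interior point $t_0$ the norm of the affine function $y_B$ has a local maximum, so $y_B$ is constant near $t_0$. It follows that $|P_By|^2=|y|^2-|y_B|^2=0$ near $t_0$. Hence $y$ is locally constant, which contradicts $|y(1)-y(0)|=1$.
\end{proof}

\begin{proposition}\label{prop: holder}
There exists $K$ such that $[x]_\R\le K$ for every bounded solution $x:\R\to\widehat X$.
\end{proposition}

\begin{proof}
Otherwise, for every $n\ge1$ there is a solution $x$ with $R:=\sup|x|<\infty$ and $[x]_\R>n$. For $S>0$ consider, on $[-S,S]^2$, the function
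\[
\Phi(s,t)=\Big(1-\frac{\max\{|s|,|t|\}}S\Big)^\beta\,\frac{|x(t)-x(s)|}{|t-s|^\beta}.
\]
It is continuous if we set it equal to zero on the diagonal, because $x$ is smooth and $\beta<1$. For large $S$ its maximum is at least $n$. Let the maximum be attained at $s<t$, and put
\[
d=S-\max\{|s|,|t|\},\qquad D=\frac{|x(t)-x(s)|}{(t-s)^\beta}\ge n .
\]
From $\Phi(s,t)\ge1$ we get $d/(t-s)\ge S(2R)^{-1/\beta}$, which exceeds $2n$ if $S$ is large. By maximality, $[x]\le2^\beta D$ on $[s-d/2,t+d/2]$.

Rescaling $[s,t]$ to $[0,1]$, we obtain a sequence as in Lemma \ref{lem: blow-up}, with $J=\R$. The limit $|y|$ is convex and not constant on $\R$. On the other hand, it is $O(|t|^\beta)$ at infinity. This is impossible.
\end{proof}

\subsection{Rotation of arcs with controlled action}\label{sub: rotation}

We write $\Theta_A$ for the part of $\Theta$ with $\ell\in A$.

\begin{proposition}\label{prop: rotation}
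Let $A\subset\cL$ and $M\ge1$. Let $z:J\to X_A$ be a collision-free solution of \eqref{sub eq} on a compact interval with $|J|\le1$, where $f$ is any continuous function with $|f|\le M$. Assume that
\begin{equation}\label{morrey}
\int_{J'}\big(\tfrac12|\dot z|^2+U_A(z)\big)\,dt\le M|J'|^\gamma\qquad\text{for every interval }J'\subset J.
\end{equation}
Then $\Theta_A(z;J)$ is bounded by a constant depending only on $U$ and $M$.
\end{proposition}

\begin{proof}
We argue by induction on the cardinality of $A$, the empty case being trivial. The hypotheses are preserved when a subinterval is rescaled to $[0,1]$, so we may assume $J=[0,1]$. Put $r=|z|$. The constants $c,C$ below depend only on $U$ and $M$. By \eqref{morrey} and the Cauchy--Schwarz inequality,
\begin{equation}\label{holder z}
[z]_J\le\sqrt{2M}.
\end{equation}

\textbf{Step 1)} \emph{If $J'\subset J$ and $|J'|^\beta\le\Lambda\min_{J'}r$, then $\Theta_A(z;J')\le C(\Lambda)$.}

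Let $m=\min_{J'}r$. At each time of $J'$ some $\ell\in A$ satisfies $|\pi_\ell z|\ge cm$. By \eqref{holder z}, we can divide $J'$ into at most $C(\Lambda)$ intervals, on each of which a fixed index $\ell_0$ satisfies $|\pi_{\ell_0}z|\ge cm/2$.

Rescale one of them to $[0,1]$. Then $|\pi_{\ell_0}z|\ge c/(2\Lambda)$. Hence the rotation of $u_{\ell_0}$ is at most $C(\Lambda)\int|\dot z|\le C(\Lambda)$, and the force due to the term $\ell_0$ is bounded. With $B=A\setminus\{\ell_0\}$, the path $P_Bz$ therefore satisfies the hypotheses of the proposition for $B$, with a larger $M$. The induction hypothesis bounds $\Theta_B$.

\textbf{Step 2)} \emph{Reduction to an expansion with controlled radial speed.}

By \eqref{morrey}, the mean of $h_A$ on $J$ is bounded, and so is $\int_J|\dot h_A|\le M\int_J|\dot z|$. Thus $|h_A|\le C$. Since $U_A\ge cr^{-\alpha}$, identity \eqref{LJ} gives $\rho\in(0,1)$, depending only on $U$ and $M$, such that
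\begin{equation}\label{convex}
\ddot I\ge c\,r^{-\alpha}\qquad\text{whenever }r\le\rho .
\end{equation}
By \eqref{holder z}, we can divide $J$ into at most $C$ intervals, on each of which either $r\ge\rho/2$ or $r\le\rho$. Step 1 applies to those of the first kind. On those of the second kind $I$ is strictly convex. Cutting at its minimum, and reversing time if necessary, we are left with an interval on which $r$ increases from $r_0$ to $r_1\le\rho$.

By \eqref{convex}, a subinterval on which $r\le\varrho\le\rho$ has length at most $C\varrho^{1/\beta}$. So Step 1 applies to the parts where $r\le2r_0$ or $r\ge r_1/2$. It remains to treat the interval $J_*$ where $2r_0\le r\le r_1/2$, if it is not empty. We claim that
\begin{equation}\label{v bounds}
c\le v:=r^{\alpha/2}\dot r\le C\qquad\text{on }J_* .
\end{equation}
Multiplying \eqref{convex} by $\dot I\ge0$ and integrating, we get $\dot I^2\ge c(r^{2-\alpha}-r_0^{2-\alpha})$. This gives the lower bound. For the upper bound, let $t\in J_*$ and let $t'$ be the time with $r(t')=2r(t)$. By \eqref{holder z}, $t'-t\ge c\,r(t)^{1/\beta}$. By convexity,
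\[
\dot I(t)\le\frac{3r(t)^2}{t'-t}\le C\,r(t)^{1-\alpha/2},
\]
as claimed.

\textbf{Step 3)} \emph{On all but a bounded number of scales, the shape is far from collisions.}

On $J_*$ we use the shape $s=z/r$ and the time $\tau$ defined by $d\tau=r^{-1-\alpha/2}dt$, with final value $\tau_1$. A prime denotes $d/d\tau$. Let $V$ be the restriction of $U_A$ to the unit sphere of $X_A$. In these variables $r'=vr$, and
\begin{gather}
\tfrac12v^2+\tfrac12|s'|^2-V(s)=r^\alpha h_A,\label{mcg energy}\\
v'=\kappa|s'|^2+\alpha r^\alpha h_A+r^{1+\alpha}\langle f,s\rangle,\label{mcg v}\\
\nabla_\tau s'+\kappa v\,s'=\nabla V(s)+g .\label{mcg s}
\end{gather}
Here $\nabla_\tau$ is the covariant derivative on the sphere, and $g$ is the tangential part of $r^{1+\alpha}f$. By \eqref{v bounds}, there is $c_0>0$ such that
\[
r^\alpha+|g|\le C\,G,\qquad G(\tau):=e^{c_0(\tau-\tau_1)}.
\]
Integrating \eqref{mcg v} and using \eqref{v bounds} again, we obtain
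\begin{equation}\label{L2}
\int_{J_*}|s'|^2\,d\tau\le C .
\end{equation}

Divide $J_*$ into intervals of $\tau$-length one, and a shorter remainder. On each of them $r$ varies by a bounded factor, and the physical duration is at most $Cr^{1/\beta}$. So Step 1 bounds the rotation on each of them.

Call a unit interval \emph{good} if $\int|s'|^2d\tau\le\eps$ on it, where $\eps\le1$ is to be chosen. A good interval contains a point where $|s'|\le1$. By \eqref{mcg energy}, at this point $V(s)\le V_0$, with $V_0$ independent of $\eps$. On the interval, $s$ moves by at most $\sqrt\eps$. We fix $\eps$ so small that $s$ then stays in the compact set $\cK=\{V\le V_0+1\}$.

By \eqref{L2}, at most $C$ intervals are not good. Hence it suffices to bound the rotation along one run of consecutive good intervals. On $\cK$ each $|\pi_\ell s|$ is bounded below, so it suffices to bound $\int|s'|\,d\tau$ along the run.

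\textbf{Step 4)} \emph{Along a run of good intervals, $\int|s'|\,d\tau\le C$.}

Along the run $s\in\cK$, and $|s'|\le C$ by \eqref{mcg energy}. Put
\[
D^2=|s'|^2+|\nabla V(s)|^2+G^2,\qquad
E=\tfrac12|s'|^2-V(s)-\eta\langle\nabla V(s),s'\rangle-\mu G^2 ,
\]
where $\eta,\mu>0$. By \eqref{mcg s},
\[
E'=-\kappa v|s'|^2+\langle g,s'\rangle-\eta\Big(\nabla^2V[s',s']+|\nabla V|^2+\langle\nabla V,g-\kappa vs'\rangle\Big)-2c_0\mu G^2 .
\]
We use \eqref{v bounds} and Young's inequality, choosing first $\eta$ small and then $\mu$ large. This gives
\begin{equation}\label{lyap}
E'\le-cD^2<0 .
\end{equation}

The function $V$ is real analytic near $\cK$. By the \L ojasiewicz inequality (see the appendix), there are a finite set $Z\subset\R$ and $\vartheta\in[1/2,1)$ such that $\dist(V,Z)^\vartheta\le C|\nabla V|$ on $\cK$. Moreover $|E+V(s)|\le CD^2$, and $D$ is bounded. Therefore
\[
\dist(-E,Z)^\vartheta\le C\big(D+D^{2\vartheta}\big)\le CD .
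\]
Together with \eqref{lyap}, this yields, except at finitely many times,
\[
|s'|\le D\le C\,\frac{|E'|}{\dist(-E,Z)^\vartheta}.
\]
The function $E$ is monotone and bounded by a constant, and $\dist(\cdot,Z)^{-\vartheta}$ is locally integrable. Integration completes the proof.
\end{proof}

\subsection{Conclusion of the proof}

Let $x:\R\to\widehat X$ be a bounded solution. If $h\ge0$, then \eqref{LJ} with $A=\cL$ shows that $|x|^2$ is strictly convex, which is impossible. So $h<0$. By Proposition \ref{prop: holder}, $[x]_\R\le K$.

\emph{The upper bound.} Divide $J$ into at most $1+|J||h|^p$ intervals of length at most $|h|^{-p}$, and rescale each of them to $[0,1]$. Lemma \ref{lem: action} gives \eqref{morrey} for $A=\cL$. Proposition \ref{prop: rotation}, with $f=0$, then bounds the rotation on each interval.

\emph{The lower bound.} It suffices to find $H_0$ such that $\Theta\ge1$ on every interval of length $(H_0/|h|)^p$. Rescale such an interval to $[0,1]$, so that $h=-H_0$, and take $A$ from Lemma \ref{lem: splitting}. Then $U_A(z)\ge-h_A\ge H_0-C$.

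Suppose that $\Theta<1$. Then $\langle u_\ell(t),u_\ell(t')\rangle\ge1/2$ for all $\ell$ and all $t,t'\in[0,1]$. Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. Put $e=\int\chi z\,dt$ and $\varrho_\ell=|\pi_\ell z|$. We have $\langle u_\ell(t),\pi_\ell e\rangle\ge\frac12\int\chi\varrho_\ell$, and therefore
\[
-\int\chi\,\langle\nabla U_A(z),e\rangle\ge\frac\alpha2\sum_{\ell\in A}\int\chi\varrho_\ell^{-1-\alpha}\int\chi\varrho_\ell\ge\frac\alpha2\int\chi\,U_A(z)\ge\frac\alpha2(H_0-C).
\]
The middle step is Chebyshev's inequality for oppositely ordered functions. By \eqref{sub eq}, the left hand side equals $\int\langle\chi f-\ddot\chi z,e\rangle$, which is bounded independently of $H_0$. This is a contradiction if $H_0$ is large.

Finally, \eqref{kepler} follows by applying the two bounds on $[0,nT]$ and letting $n\to\infty$. The same argument works for relative periodic solutions, because $\Theta$ is invariant under rotations. \qed

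\section{Proof of Theorem \ref{thm: main 2}}

\subsection{A negative direction}

We keep the notation of Subsection \ref{sub: basic}.

\begin{lemma}\label{lem: unstable}
There exists $C_0$ with the following property. Let $x$ be a solution on $[0,1]$, let $A\subset\cL$, and assume that on $[0,1]$
\[
|z|\le R,\qquad|\nabla W(x)|+(|z|+|\dot\xi|)\,\|D^2W(x)\|\le M,\qquad H\le-h_A\le2H .
\]
If $H>C_0(R^2+M^2)$, then $\ind(x;[0,1])\ge1$.
\end{lemma}

\begin{proof}
Fix a nonzero $\psi\in C_c^\infty(1/4,3/4)$, and put
\[
\varphi=\beta\dot\psi,\qquad\delta=\varphi z-\psi\dot z\in X_A .
\]
Let $\mathcal J=-\frac{d^2}{dt^2}+D^2U_A(z)$. Homogeneity and \eqref{sub eq} give
\[
D^2U_A(z)z=-(1+\alpha)(\ddot z-f),\qquad D^2U_A(z)\dot z=\dddot z-\dot f .
\]
The coefficient of $\ddot z$ in $\mathcal J\delta$ is $2\dot\psi-(2+\alpha)\varphi=0$, and that of $\dot z$ is $\ddot\psi-2\dot\varphi=-\kappa\dot\varphi$. Hence
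\[
\mathcal J\delta=-\ddot\varphi z-\kappa\dot\varphi\dot z+(1+\alpha)\varphi f+\psi\dot f .
\]
We pair the first two terms with $\delta$ and integrate by parts:
\begin{align*}
\int\Big(-\varphi\ddot\varphi I+\tfrac12\ddot\varphi\psi\dot I-\tfrac\kappa2\varphi\dot\varphi\dot I+\kappa\dot\varphi\psi|\dot z|^2\Big)
&=\int\Big(I\dot\varphi^2+\dot\varphi\psi\big(\kappa|\dot z|^2-\tfrac12\ddot I\big)\Big)\\
&=\int\Big(I\dot\varphi^2-\dot\varphi\psi\big(\alpha h_A+\langle f,z\rangle\big)\Big).
\end{align*}
In the first line the terms in $\varphi\dot\varphi\dot I$ cancel, since $1-\frac1{2\beta}-\frac\kappa2=0$. In the second we used \eqref{LJ}.

We integrate the term containing $h_A$ by parts once more, using $\dot h_A=\langle f,\dot z\rangle$. We also note that $\langle\dot f,\delta\rangle=D^2W[\dot z+\dot\xi,\delta]$. Since $Q(\delta)=\int\big(\langle\mathcal J\delta,\delta\rangle+D^2W[\delta,\delta]\big)$, we arrive at
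\begin{equation}\label{second variation}
Q(\delta)=\int\Big(I\dot\varphi^2+\frac\alpha\beta\,h_A\varphi^2+\mathcal R\Big)\,dt,
\end{equation}
where
\[
\mathcal R=\alpha\varphi\psi\langle f,\dot z\rangle-\dot\varphi\psi\langle f,z\rangle+(1+\alpha)\varphi\langle f,\delta\rangle+D^2W[\varphi z+\psi\dot\xi,\delta].
\]
The remainder is supported in $[1/4,3/4]$, and $|\mathcal R|\le CM(|z|+|\dot z|)$. By \eqref{caccioppoli},
\[
Q(\delta)\le CR^2-cH+CM\Big(R+\sqrt{R^2+H+MR}\Big).
\]
This is negative if $C_0$ is large enough.
\end{proof}

\subsection{Arcs of index zero}

\begin{proposition}\label{prop: stable}
There exists $C$ such that every solution on a compact interval $J$, with $\ind(x;J)=0$ and $h|J|^{1/p}\le1$, satisfies
\[
[x]_J\le C,\qquad|h|\,|J|^{1/p}\le C,\qquad\Theta(x;J)\le C .
\]
\end{proposition}

\begin{proof}
The hypotheses pass to subintervals and are invariant under rescaling.

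\textbf{Step 1)} \emph{The H\"older bound.} Suppose that there is a sequence of such solutions with $[x_n]\to\infty$. The supremum defining $[x_n]$ is attained at the ends of some subinterval, which we rescale to $[0,1]$. Then $[x_n]_{[0,1]}=|x_n(1)-x_n(0)|=D_n\to\infty$, and the energies satisfy $h_n\le1$. We apply Lemma \ref{lem: blow-up}.

Since $|y|$ is convex and not constant, it is strictly monotone on some open interval. In this interval, choose $t_0$ such that $B=B(t_0)$ has minimal cardinality. For $t$ near $t_0$ we have $B(t)\subset B$, and hence $B(t)=B$. So there is a compact interval $J_0$ around $t_0$ on which $P_By=0$ and $y$ is affine, with a velocity $b\ne0$.

Decompose $x_n=z_n+\xi_n$ with respect to $B$. Uniformly on $J_0$ we have $z_n=o(D_n)$, and $|\pi_\ell x_n|\ge cD_n$ for $\ell\notin B$. Hence
\[
W=o(1),\qquad\nabla W=o(1),\qquad\|D^2W\|=O(D_n^{-2-\alpha}),\qquad\dot\xi_n=D_n(b+o(1)).
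\]
By \eqref{sub energy} and $h_n\le1$,
\[
-h_B=(1+o(1))\big(\tfrac12|b|^2D_n^2-h_n\big)\ge cD_n^2\qquad\text{on }J_0.
\]
After rescaling the fixed interval $J_0$ to $[0,1]$, Lemma \ref{lem: unstable} applies for large $n$, with $R=o(D_n)$, $M=1$ and $H\ge cD_n^2$. This contradicts the vanishing of the index.

\textbf{Step 2)} \emph{The other two bounds.} Rescale $J$ to $[0,1]$, and take $A$ from Lemma \ref{lem: splitting}. If $-h$ were larger than a suitable constant, Lemma \ref{lem: unstable} would apply with $R$ and $M$ bounded and $H=2|h|/3$. Hence $|h|\le C$. Now Lemma \ref{lem: action} and Proposition \ref{prop: rotation} give $\Theta(x;J)\le C$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: main 2}]
Let $J=[a,b]$ and $t_0=a$. As long as $t_i<b$, let $t_{i+1}$ be the largest $t\le b$ such that $\ind(x;[t_i,t])=0$. The largest such $t$ exists, because a negative direction can be taken with compact support in the open interval. Since $D^2U(x)$ is bounded on $J$, all sufficiently short intervals have index zero. So $t_n=b$ for some $n$.

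Each interval $[t_{2i},t_{2i+2}]$ with $2i+2\le n$ carries a negative direction, and these directions have disjoint supports. Hence $n\le2\ind(x;J)+1$.

If $h\le0$, Proposition \ref{prop: stable} applies to each of the $n$ intervals, and summation gives both inequalities. If $h>0$, we first subdivide them into at most $n+|J|h^p$ intervals of length at most $h^{-p}$.
\end{proof}

\section*{Appendix: Two known facts}

\subsection*{The \L ojasiewicz inequality}

Let $V$ be real analytic near a point $s_0$ of an analytic Riemannian manifold. Then there are $\vartheta\in[1/2,1)$ and $C>0$ such that
\[
|V(s)-V(s_0)|^\vartheta\le C|\nabla V(s)|
\]
in a neighbourhood of $s_0$, see \cite{Lo}. Now let $V$ be analytic near a compact set $\cK$. Cover $\cK$ by finitely many such neighbourhoods, let $Z$ be the set of the values of $V$ at their centres, and take the largest exponent. We obtain $\dist(V,Z)^\vartheta\le C|\nabla V|$ on $\cK$, which is the form used above.

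\subsection*{Comparison of indices}

A variation which vanishes at the ends of a period is a periodic variation. So the Morse index of a $T$-periodic solution, as a critical point of the action on loops, is at least $\ind(x;[0,T])$.

For the Maupertuis functional write $\mathcal M_h=ab$, with $a=\frac12\int|\dot x|^2$ and $b=\int(U+h)$. A linear change of time leaves $\mathcal M_h$ unchanged. At a collision-free critical point with positive level, we use it to arrange that $a=b$. Then $da+db=0$, so the loop is a solution, and
\[
d^2\mathcal M_h=a\,d^2\cA+2\,da\,db=a\,d^2\cA-2(da)^2\le a\,d^2\cA .
\]
Hence the index for $\mathcal M_h$ is at least the index for the action.

\begin{thebibliography}{99}

\bibitem{BaSe} V. Barutello and S. Secchi, \emph{Morse index properties of colliding solutions to the $N$-body problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 539--565.

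\bibitem{BuFeKo} D. Burago, S. Ferleger and A. Kononenko, \emph{Uniform estimates on the number of collisions in semi-dispersing billiards}, Ann. of Math. (2) \textbf{147} (1998), 695--708.

\bibitem{Ca} R. Castelli, \emph{Topologically distinct collision-free periodic solutions for the $N$-center problem}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 941--975.

\bibitem{Chen} K.-C. Chen, \emph{Existence and minimizing properties of retrograde orbits to the three-body problem with various choices of masses}, Ann. of Math. (2) \textbf{167} (2008), 325--348.

\bibitem{DmSu} V. Dmitra\v{s}inovi\'c and M. \v{S}uvakov, \emph{Topological dependence of Kepler's third law for collisionless periodic three-body orbits with vanishing angular momentum and equal masses}, Phys. Lett. A \textbf{379} (2015), 1939--1945.

\bibitem{FeTe} D. L. Ferrario and S. Terracini, \emph{On the existence of collisionless equivariant minimizers for the classical $n$-body problem}, Invent. Math. \textbf{155} (2004), 305--362.

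\bibitem{FuGrNe} G. Fusco, G. F. Gronchi and P. Negrini, \emph{Platonic polyhedra, topological constraints and periodic solutions of the classical $N$-body problem}, Invent. Math. \textbf{185} (2011), 283--332.

\bibitem{Go} W. B. Gordon, \emph{A minimizing property of Keplerian orbits}, Amer. J. Math. \textbf{99} (1977), 961--971.

\bibitem{Gr} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. \textbf{132} (1990), 73--101.

\bibitem{HaJe} A. Haraux and M. A. Jendoubi, \emph{Convergence of solutions of second-order gradient-like systems with analytic nonlinearities}, J. Differential Equations \textbf{144} (1998), 313--320.

\bibitem{HuPoWu} X. Hu, A. Portaluri and L. Wu, \emph{Partial collisions and Morse index in the gravitational $N$-body problem}, arXiv:2612.03843.

\bibitem{LiLi} X. Li and S. Liao, \emph{More than six hundred new families of Newtonian periodic planar collisionless three-body orbits}, Sci. China Phys. Mech. Astron. \textbf{60} (2017), 129511.

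\bibitem{Lo} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, I.H.E.S. lecture notes, 1965.

\bibitem{Ma} E. Maderna, \emph{On weak KAM theory for $N$-body problems}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1019--1041.

\bibitem{Mar} C. Marchal, \emph{How the method of minimization of action avoids singularities}, Celestial Mech. Dynam. Astronom. \textbf{83} (2002), 325--353.

\bibitem{MaSa} C. Marchal and D. G. Saari, \emph{On the final evolution of the $n$-body problem}, J. Differential Equations \textbf{20} (1976), 150--186.

\bibitem{McG} R. McGehee, \emph{Triple collision in the collinear three-body problem}, Invent. Math. \textbf{27} (1974), 191--227.

\bibitem{MoMo} R. Moeckel and R. Montgomery, \emph{Realizing all reduced syzygy sequences in the planar three-body problem}, Nonlinearity \textbf{28} (2015), 1919--1935.

\bibitem{MoMo25} R. Moeckel and R. Montgomery, \emph{No infinite spin for planar total collision}, J. Amer. Math. Soc. \textbf{38} (2025), 225--241.

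\bibitem{Mo98} R. Montgomery, \emph{The $N$-body problem, the braid group, and action-minimizing periodic solutions}, Nonlinearity \textbf{11} (1998), 363--376.

\bibitem{Mo02} R. Montgomery, \emph{Action spectrum and collisions in the planar three-body problem}, Contemp. Math. \textbf{292} (2002), 173--184.

\bibitem{Mo26} R. Montgomery, \emph{Halfway between Heaven and Hell}, arXiv:2603.18434.

\bibitem{SoTe} N. Soave and S. Terracini, \emph{Avoiding collisions under topological constraints in variational problems coming from celestial mechanics}, J. Fixed Point Theory Appl. \textbf{14} (2013), 457--501.

\bibitem{Ta} K. Tanaka, \emph{Noncollision solutions for a second order singular Hamiltonian system with weak force}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{10} (1993), 215--238.

\bibitem{TeVe} S. Terracini and A. Venturelli, \emph{Symmetric trajectories for the $2N$-body problem with equal masses}, Arch. Ration. Mech. Anal. \textbf{184} (2007), 465--493.

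\bibitem{Ve} A. Venturelli, \emph{Une caract\'erisation variationnelle des solutions de Lagrange du probl\`eme plan des trois corps}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{332} (2001), 641--644.

\bibitem{WaYu} Z. Wang and G. Yu, \emph{No infinite spin in the $n$-body problem in all dimensions}, arXiv:2609.33250.

\bibitem{Yu16} G. Yu, \emph{Periodic solutions of the planar $N$-center problem with topological constraints}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 5131--5162.

\bibitem{Yu17} G. Yu, \emph{Simple choreographies of the planar Newtonian $N$-body problem}, Arch. Ration. Mech. Anal. \textbf{225} (2017), 901--935.

\end{thebibliography}
\end{document}
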